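\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}

\title{An integral-equation method for solitary waves\\ on a ferrofluid jet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a direct proof of the existence of the axisymmetric solitary waves found by Groves \& Nilsson on a ferrofluid jet with a general magnetisation law. It covers the waves of Korteweg-de Vries, Kawahara and nonlinear Schr\"odinger type, and the infinite multipulse families which accompany the last two. One degenerate subcase of their result has to be corrected.

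The Stokes stream function turns the problem into an equation $p=K(D)N(p)$, in which $K(D)$ is a Fourier multiplier and $N$ is an explicit pointwise nonlinearity. The primary waves are obtained by the contraction principle, and all multipulse waves by a single gluing argument. No centre manifold, normal form or theory of homoclinic orbits is needed.
\end{abstract}

\section{Introduction}

A jet of ferrofluid around a current-carrying wire can support axisymmetric solitary waves. In dimensionless coordinates moving with the wave the jet occupies the region $\{0<r<1+\eta(z)\}$. Its equations (Section \ref{Problem}) contain a magnetic parameter $\alpha$, a surface-tension parameter $\beta>0$ and a smooth magnetisation law $m_1$ with $m_1(1)=1$. The waves were studied formally by Rannacher \& Engel \cite{RE}, observed by Bourdin, Bacri \& Falcon \cite{BBF} and computed by Blyth \& P\u{a}r\u{a}u \cite{BP}. Their existence was established by Groves \& Nilsson \cite{GN}, and our purpose is to give a simpler proof.

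The linear theory is governed by the function $\Delta(k)=\gamma+\beta k^2-F(k)$, where $\gamma=\alpha-\beta$,
\begin{equation}
F(k)=\frac{kI_0(k)}{I_1(k)}=2+\sum_{n=1}^\infty\frac{2k^2}{k^2+j_{1,n}^2}=2+\tfrac14k^2-\tfrac1{96}k^4+O(k^6) \label{F}
\end{equation}
and $j_{1,n}$ are the positive zeros of the Bessel function $J_1$. The series shows that $F$ is a strictly concave function of $k^2\geq0$, and that it grows at most linearly in the strip $|\im k|\leq1$. Hence $\Delta\geq0$ on $\R$ in the following two situations. If $\gamma=2$ and $\beta\geq\frac14$, its only real zero is $0$. On the curve $C_2$ in the $(\beta,\gamma)$-plane given by $\Delta(s)=\Delta'(s)=0$, $s>0$, its only real zeros are $\pm s$, and $\Delta''(s)>0$. Regions I and III of \cite{GN} lie just above $C_4=\{\beta>\frac14,\gamma=2\}$ and $C_2$. Region II lies near the point $(\frac14,2)$, along the curve $C_1$ on which imaginary zeros of $\Delta$ collide.

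In regions I and II we write $\gamma=2+\mu$ and
$$c=\tfrac12(\alpha m_1'(1)-6),\qquad d=\tfrac16(12-\alpha m_1''(1)).$$
There is a quadratic and a cubic case, each with an amplitude $h$ and a nonlinearity $G$.
\begin{itemize}
\item[(Q)] $c$ is bounded away from zero. Set $h=\mu/c$ and $G(u)=u^2$.
\item[(C)] $d>0$ is bounded away from zero and $c=\kappa(\mu d)^{1/2}$ with $\kappa$ bounded (so that $m_1$ varies with $\mu$, in a bounded set of smooth functions). Set $h=(\mu/d)^{1/2}$ and $G(u)=\kappa u^2+u^3$.
\end{itemize}

\begin{theorem}[Region I]\label{T1}
Fix $\beta>\frac14$ and let $\mu=(\beta-\frac14)\varepsilon^2$. Let $u(Z)=\frac32\sech^2\frac12Z$ in case (Q), and let $u(Z)=\big(\frac13\kappa\pm(\frac19\kappa^2+\frac12)^{1/2}\cosh Z\big)^{-1}$, with either sign, in case (C). For each sufficiently small $\varepsilon>0$ there is a symmetric solitary wave with
\begin{equation}
\eta(z)=h\big(u(\varepsilon z)+O(\varepsilon)\big) \label{profile}
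\end{equation}
uniformly in $z$. It is strictly monotone on each side of $z=0$.
\end{theorem}

In region II the limiting profile satisfies
\begin{equation}
u''''-2(1+\delta)u''+u=G(u)+\rho(2uu''+u'^2), \label{Kaw}
\end{equation}
where $\rho=0$ in case (Q) and $\rho=(27/(2d))^{1/2}$ in case (C). For $\delta=\kappa=\rho=0$ this equation has a positive even homoclinic solution $u_0$ (Lemma \ref{ground}).

\begin{theorem}[Region II]\label{T2}
Let $\beta=\frac14+\frac1{48}(1+\delta)\varepsilon^2$ and $\mu=\frac1{96}\varepsilon^4$. There exists $\delta_0>0$ such that the following hold for $|\delta|,|\kappa|,\rho<\delta_0$ and each sufficiently small $\varepsilon>0$ (depending on $\delta$).
\begin{itemize}
\item[(i)] Equation \eqref{Kaw} has an even homoclinic solution $u$ near $u_0$, and in case (C) another near $-u_0$. Each generates a symmetric `primary' solitary wave satisfying \eqref{profile}.
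\item[(ii)] Let $\delta<0$. For each primary wave and all positive integers $n,\ell_1,\ldots,\ell_{n-1}$ there is a solitary wave which resembles $n$ widely separated copies of it. Between its $j$th and $(j+1)$th principal extrema $\eta$ has $2\lfloor\ell_j/2\rfloor$ zeros and $2\lfloor(\ell_j-1)/2\rfloor+1$ extrema, and it oscillates infinitely often in both tails.
\end{itemize}
For any fixed $\delta>0$ and sufficiently small $\kappa$, $\rho$, $\varepsilon$ the primary waves also exist, and decay monotonically.
\end{theorem}

Region III involves a coefficient $d_s$, which is given explicitly in \eqref{ds}. It is a positive multiple of the coefficient $d_4$ in \cite{GN}.

\begin{theorem}[Region III]\label{T3}
Let $(\beta,\gamma_0)\in C_2$ and $\gamma=\gamma_0+\mu$ with $\mu=\frac12\Delta''(s)\varepsilon^2$, and suppose that $d_s>0$. The following hold for each sufficiently small $\varepsilon>0$.
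\begin{itemize}
\item[(i)] There are two symmetric, exponentially decaying solitary waves with
$$\eta(z)=\pm(8\mu/d_s)^{1/2}\sech(\varepsilon z)\cos sz+O(\varepsilon^{3/2}).$$
\item[(ii)] There are infinitely many geometrically distinct solitary waves of amplitude $O(\mu^{1/2})$. More precisely, each wave in part (i) is either a limit of geometrically distinct solitary waves, or for every $n\geq2$ infinitely many solitary waves resemble $n$ copies of it.
\end{itemize}
\end{theorem}

The second alternative in Theorem \ref{T3}(ii) holds whenever the primary wave is isolated up to translation, in particular when it is nondegenerate. This makes precise the word `generically' in \cite{GN}.

These statements differ from those in \cite{GN} in one substantial respect. For \emph{case (C) of region II} that paper obtains \eqref{Kaw} without the term containing $\rho$, under the hypothesis $m_1''(1)<\frac{1264}{75}$. A term of leading order was dropped there, and the resulting profile is incorrect (Remark \ref{correction}). We prove the corrected statement for small $\rho$, that is for large $d$, and do not decide whether both families exist for the other values of $d$. This subcase requires $m_1'(1)\approx\frac83$, so it does not occur for the linear and Langevin laws, for which $m_1'(1)\leq1$. There are also two minor differences: our amplitudes $h$ include normalising constants missing from the formulae for $\eta$ in \cite{GN}, and our count of extrema includes the central one in each gap.

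The proof in \cite{GN} uses a spatial Hamiltonian formulation, a quasilinear centre-manifold theorem, Darboux's theorem and three normal forms. It then appeals to the homoclinic theories of Devaney \cite{D}, Buffoni, Champneys \& Toland \cite{BCT}, Iooss \& P\'erou\`eme \cite{IP} and Buffoni \& Groves \cite{BG}. The closest later work is by Groves, Nilsson \& Sch\"utz \cite{GNS}, who replace spatial dynamics by an analyticity theory for a Dirichlet--Neumann operator in Sobolev spaces of radial functions. They construct the waves in case (Q) of Theorem \ref{T1} and in Theorem \ref{T3}(i), but do not treat case (C), region II or multipulse waves.

Here the fluid variable is never eliminated. The nonlinearity therefore remains pointwise in $z$, and the only boundary-value problem to be solved is a linear one on the undisturbed jet (Section \ref{Integral}). Section \ref{Gluing} contains the gluing theorem, and Section \ref{Waves} treats the three regions.

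Several ingredients are borrowed. Passing to a long-wave limit through the convergence of Fourier multipliers in a strip follows Friesecke \& Pego \cite{FP}, and the frequency splitting in region III follows Groves \cite{G} and \cite{GNS}. Lemma \ref{ground} combines a rearrangement argument in the manner of Lieb \cite{Lieb} with the monotonicity method of Amick \& Toland \cite{AT} and \cite{BCT}. Writing a multipulse as a coupled system of single pulses is a device of Beyn, Selle \& Th\"ummler \cite{BST}. The resulting equations for the gaps are of the kind familiar from Lin's method \cite{Lin}, and degree has been used in place of transversality by Berti \& Bolle \cite{BB}, among others.

\section{The ferrohydrodynamic problem}\label{Problem}

Write $R=1+\eta$ and define $T$ by $T(0)=0$, $T'(\eta)=R(\nu(1/R)-\nu(1))$, where $\nu'=m_1$. The equations for axisymmetric travelling waves (see \cite[\S2]{GN}) are
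\begin{equation}
\phi_{rr}+r^{-1}\phi_r+\phi_{zz}=0\quad(0<r<R),\qquad \phi_r|_{r=0}=0,\qquad (\eta_z+\phi_r-\phi_z\eta_z)|_{r=R}=0 \label{kin}
\end{equation}
and, at $r=R$,
\begin{equation}
-\phi_z+\tfrac12|\nabla\phi|^2-\frac{\alpha T'(\eta)}{R}+\beta\left(\frac1{R(1+\eta_z^2)^{1/2}}-\frac{\eta_{zz}}{(1+\eta_z^2)^{3/2}}-1\right)=0. \label{dyn}
\end{equation}
A \emph{solitary wave} is a nontrivial classical solution with $\eta,\nabla\phi\to0$ as $z\to\pm\infty$.

We use the stream function $\psi$ and a new unknown $w$, defined by
\begin{equation}
\phi_r=\frac{\psi_z}r,\quad\phi_z=1-\frac{\psi_r}r,\qquad\psi(r,z)=\tfrac12y^2+w(y,z),\quad y=\frac rR. \label{stream}
\end{equation}
Let $W=L^2((0,1),\dd y/y)$, with inner product $(\cdot\,,\cdot)$ and norm $\|\cdot\|$, and let $V$ be the space of functions with $w_y\in W$ and $w(0)=w(1)=0$, normed by $\|w_y\|$. The Cauchy--Schwarz inequality gives
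\begin{equation}
|w(y)|\leq2^{-1/2}y\|w_y\|,\qquad\|w\|\leq\tfrac12\|w_y\|. \label{Poincare}
\end{equation}
Our Lagrangian is
\begin{align}
\LL&=\beta R(1+\eta_z^2)^{1/2}-\tfrac12\beta(R^2+1)-\alpha T(\eta)-\tfrac14R^2+\tfrac12-\frac12\int_0^R|\nabla\psi|^2\frac{\dd r}r \nonumber\\
&=P(\eta)+\beta R\big((1+\eta_z^2)^{1/2}-1\big)-\frac{\|w_y\|^2}{2R^2}-\frac12\Big\|w_z-\frac{\eta_z}R(y^2+yw_y)\Big\|^2, \label{L}
\end{align}
where $P(\eta)=-\alpha T(\eta)-\frac12\beta\eta^2-\frac14(R-R^{-1})^2$. Near the origin of the Hilbert space $E=\R\times\R\times V\times W$ it is a smooth function of $p=(\eta,\eta_z,w,w_z)$ with bounded derivatives.

\begin{lemma}\label{recover}
Suppose that $p=(\eta,\eta_z,w,w_z)\in H^2(\R;E)$ is nonzero and uniformly small, and that $\int\LL\,\dd z$ is stationary under compactly supported variations of $\eta$ and $w$. Then \eqref{stream} defines a solitary wave.
\end{lemma}
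{\bf Proof.} Variations of $w$ show that $\psi$ is a weak solution of $(\psi_r/r)_r+\psi_{zz}/r=0$. It equals $\frac12$ on the surface, and since $\eta\in H^3\subset C^{2,1/2}$ it is $C^2$ up to the surface by Schauder theory. Off the axis $\psi/r^2$ is harmonic in $\R^4\times\R$, with $r$ the radial variable in $\R^4$ (a standard device, see \cite{EWW}). It is $O(r^{-1})$ by \eqref{Poincare}, so its singularity on the axis is removable. The corresponding local estimates for $\psi-\frac12r^2$ show that $r^{-1}\nabla(\psi-\frac12r^2)\to0$ as $z\to\pm\infty$. Thus \eqref{stream} defines a solution $\phi$ of \eqref{kin} with $\nabla\phi\to0$.

A variation $\dot\eta$ at fixed $w$ changes $\psi$ by $-r\psi_r\dot\eta/R$. By Green's identity it changes $-\frac12\iint r^{-1}|\nabla\psi|^2$ by $\frac12\int R^{-1}|\nabla\psi|^2|_{r=R}\,\dot\eta\,\dd z$. Since $\frac12(R^{-2}|\nabla\psi|^2-1)=-\phi_z+\frac12|\nabla\phi|^2$ at $r=R$, the Euler--Lagrange equation for $\eta$ is $R$ times \eqref{dyn}.\qed

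\medskip
Write $\LL=\LL_2-U$, where $\LL_2$ is the quadratic part of $\LL$, and set $N=\nabla U$. Taylor's theorem gives $P'(\eta)=(\gamma-2)\eta-c\eta^2-(d-c)\eta^3+O(\eta^4)$. With $v=(\eta_z,w,w_z)$ it follows that
\begin{equation}
U=\tfrac13c\eta^3+\tfrac14(d-c)\eta^4+\eta Q(v)+O(|\eta|^5+\eta^2|v|^2+|v|^3), \label{U}
\end{equation}
where $Q$ is a quadratic form with $Q(\eta_z,0,0)=-(\frac12\beta+\frac14)\eta_z^2$.

\section{Formulation as an integral equation}\label{Integral}

We extend $(\cdot\,,\cdot)$ and the inner product $\langle\cdot\,,\cdot\rangle$ of $E$ \emph{bilinearly} to complex vectors, and write $(e\otimes\tilde e)f=\langle\tilde e,f\rangle e$. For $q=(\eta,w)$ let $J_kq=(\eta,\ii k\eta,w,\ii kw)$, and put
$$B_k(q,\tilde q)=\dd\LL_2[J_kq](J_{-k}\tilde q)=(\gamma-2+\beta k^2)\eta\tilde\eta-(w_y,\tilde w_y)-k^2(w-\eta y^2,\tilde w-\tilde\eta y^2).$$

\begin{lemma}\label{linear}
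Suppose that $|\im k|\leq1$, $\Delta(k)\neq0$ and $f\in E$. There is a unique $q$ such that $B_k(q,\tilde q)=\langle f,J_{-k}\tilde q\rangle$ for all $\tilde q$, and the operator $K(k):f\mapsto J_kq$ has the form
\begin{equation}
K(k)=\frac{e(k)\otimes e(-k)}{\Delta(k)}+K_{\mathrm r}(k),\qquad|e(k)-(1,\ii k,0,0)|\leq\min(|k|,|k|^2). \label{K}
\end{equation}
Here $e$ and $K_{\mathrm r}$ are holomorphic in the strip and independent of $\alpha$ and $\beta$, while $K_{\mathrm r}$ is bounded and involves only the components in $V\times W$.
\end{lemma}
{\bf Proof.} Because $\re k^2\geq|k|^2-2$, inequality \eqref{Poincare} yields
$$-\re B_k((0,w),(0,\bar w))\geq\tfrac12|J_k(0,w)|^2.$$
The Lax--Milgram lemma therefore solves the problem restricted to $\{0\}\times V$, and this defines $K_{\mathrm r}$. The function $w_k=y^2-yI_1(ky)/I_1(k)$ satisfies $(w_{ky},\tilde w_y)+k^2(w_k,\tilde w)=k^2(y^2,\tilde w)$ for all $\tilde w\in V$, so $(1,w_k)$ is $B_k$-orthogonal to $\{0\}\times V$. Furthermore
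$$B_k((1,w_k),(1,w_k))=B_k((1,w_k),(1,0))=\gamma-2+\beta k^2-\frac{kI_2(k)}{I_1(k)}=\Delta(k).$$
This gives \eqref{K} with $e(k)=J_k(1,w_k)$; the estimate follows on taking $\tilde w=\bar w_k$.\qed

\medskip
Since $\Delta(k)\sim\beta k^2$, the symbol $K$ is bounded at infinity in the strip. When $\Delta$ has no real zeros it defines a real, self-adjoint operator $K=K(D)$ on $L^2(\R;E)$, where $D=-\ii\partial_z$. By Parseval's identity and Lemma \ref{recover}, a nonzero, uniformly small solution $p\in H^2(\R;E)$ of $p=KN(p)$ is a solitary wave. Equivalently, $p=Kf$ and
\begin{equation}
\Psi(f):=f-N(Kf)=0. \label{main}
\end{equation}
The map $\Psi$ commutes with translations and with the reflection $f(z)\mapsto Sf(-z)$, where $S=\mathrm{diag}(1,-1,1,-1)$. The words \emph{symmetric} and \emph{antisymmetric} refer to this reflection.

We work in the spaces $X_a=\{f:\ee^{\pm az}f\in H^2(\R;E)\}$, $a\geq0$, with norms $\|\cdot\|_a$, and use three elementary facts. They remain true with $H^3$ in place of $H^2$.
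\begin{itemize}
\item[(F1)] Since $H^2$ is an algebra and $N$ vanishes to second order, $N$ is smooth on $X_a$ and $\|N(p)\|_{a+b}\leq C\|p\|_a\|p\|_b$. (Here $p$ is bounded in $X_0$ and takes values in the domain of $N$.)
\item[(F2)] A multiplier which is holomorphic and bounded for $|\im k|\leq a$ acts on $X_a$, with norm at most its supremum. If $K$ has only simple poles $k_j$ in $0<\im k<\sigma$ and none on the boundary, then for $f\in X_\sigma$ a shift of contour gives
\begin{equation}
Kf=\sum_j\ii\ee^{\ii k_jz}(\mathrm{Res}_{k_j}K)\hat f(k_j)+\ee^{-\sigma z}K(D+\ii\sigma)(\ee^{\sigma z}f),\qquad\hat f(k)=\int\ee^{-\ii kz}f\,\dd z. \label{tail}
\end{equation}
The last term and its derivative are $O(\ee^{-\sigma z}\|f\|_\sigma)$.
\item[(F3)] Let $\Psi_0(x_0)=0$ with $\dd\Psi_0[x_0]$ invertible. A map $\Psi$ whose $C^1$-distance $t$ from $\Psi_0$ near $x_0$ is small has a locally unique zero, at distance $O(t)$ from $x_0$, and $\dd\Psi$ is invertible there. Indeed $x\mapsto x-\dd\Psi_0[x_0]^{-1}\Psi(x)$ is a contraction.
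\end{itemize}

\section{Multipulse solutions}\label{Gluing}

The next theorem applies to \eqref{main} and equally to its rescaled version in Section \ref{Scaling}.

\begin{theorem}\label{glue}
Let $a>0$ and $\sigma=\frac32a$, and let $f_\star$ be a symmetric zero of $\Psi$ with $f_\star,f_\star'\in X_a$. Suppose that
\begin{itemize}
\item[(H1)] the only poles of $K$ with $|\im k|\leq\sigma$ are simple poles at $\pm\omega\pm\ii\lambda$, where $\omega>0$ and $a<\lambda<\sigma$;
\item[(H2)] $\dd\Psi[f_\star]$ is Fredholm with index zero on $X_a$ and is invertible on its symmetric subspace;
\item[(H3)] $\Lambda:=2\ii k_0\langle\RR\hat f_\star(k_0),\hat f_\star(-k_0)\rangle\neq0$, where $k_0=\omega+\ii\lambda$ and $\RR=\mathrm{Res}_{k_0}K$;
\item[(H4)] every zero of $\Psi$ sufficiently near $f_\star$ in $X_a$ is a translate of $f_\star$.
\end{itemize}
For each $t>0$ there exists $L_0$ with the following property. Let $n\geq2$, and let $\ell_1,\ldots,\ell_{n-1}$ be integers for which the intervals
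$$\mathcal I_j=\{x:|\omega x+\arg\Lambda-\ell_j\pi|\leq\tfrac12\pi\}$$
lie in $[L_0,\infty)$. Then $\Psi$ has a zero $\sum_{j=1}^nf_j(\cdot-z_j)$ with $\|f_j-f_\star\|_a<t$ and $z_{j+1}-z_j\in\mathcal I_j$.
\end{theorem}
{\bf Proof.} \emph{Step 1: one pulse.} By (H2) the kernel of $\dd\Psi[f_\star]$ consists of antisymmetric functions. Write it as an $L^2$-orthogonal sum $\R f_\star'\oplus\Theta$ and let $\Pi$ be the $L^2$-orthogonal projection onto it. By (H2) and density, the range has a complement $Y$ consisting of compactly supported antisymmetric functions.

Let $p_\star=Kf_\star$. Since $p_\star'=K\dd N[p_\star]p_\star'$, the nonzero functional $f\mapsto\int\langle f,p_\star'\rangle$ vanishes on the range. We can therefore choose $g_\star\in Y$ with $\int\langle g_\star,p_\star'\rangle=1$, and a linear surjection $\Pi_1:Y\to\Theta$ with kernel $\R g_\star$.

For small $\theta\in\Theta$ the inverse-function theorem gives a unique solution $(f^\theta,g^\theta)\in X_a\times Y$ near $(f_\star,0)$ of
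\begin{equation}
\Psi(f)=g,\qquad\Pi(f-f_\star)=\theta, \label{one}
\end{equation}
and $g^{-\theta}=-g^\theta$ by reflection. Because $K\partial_z$ is skew and $N=\nabla U$, one has $\int\langle g^\theta,(Kf^\theta)'\rangle=0$. Hence $\Pi_1g^\theta=0$ forces $g^\theta=0$. In that case (H4) gives $f^\theta=f_\star(\cdot+x)$ with $x$ small, so that $\theta=xf_\star'+o(x)$ and thus $\theta=0$.

Borsuk's theorem states that a continuous odd map of a ball in $\R^m$ into $\R^m$ with no zero on the boundary has odd degree. The map $\theta\mapsto\Pi_1g^\theta$ therefore has nonzero degree on every small ball $\{|\theta|\leq\theta_0\}$.

\emph{Step 2: $n$ pulses.} Given $z_1<\cdots<z_n$, put $L_j=z_{j+1}-z_j$, $L=\min L_j$ and $\tau_jf=f(\cdot-z_j)$. Fix a smooth function $\zeta$ which equals $1$ for $z\leq-1$ and $0$ for $z\geq1$. Set $\zeta_j=\zeta(\cdot-\frac12(z_j+z_{j+1}))$, $\zeta_0=0$, $\zeta_n=1$ and $\chi_j=\zeta_j-\zeta_{j-1}$. For $|\theta_j|\leq\theta_0$ consider the system
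\begin{equation}
\tau_jf_j-\chi_jN(p)=\tau_jg_j,\qquad\Pi(f_j-f_\star)=\theta_j,\qquad\text{where }p=\sum_{i=1}^n\tau_iKf_i, \label{many}
\end{equation}
in $(X_a\times Y)^n$ with the maximum norm. If every $g_j$ vanishes, then $\sum\tau_jf_j$ is a zero of $\Psi$. All constants below are independent of $n$.

On the support of $\chi_j$ we have, for $i\neq j$,
$$|z-z_i|\geq|z-z_j|+(|i-j|-1)L-2,\qquad|z-z_i|\geq(|i-j|-\tfrac12)L-1.$$
On this set $p-\tau_jKf_j$ is therefore $O(1)$ in the norm of $\tau_jX_a$ and $O(\ee^{-aL/2})$ in that of $X_0$. On the support of $1-\chi_j$ the function $\tau_jKf_j$ is $O(\ee^{-aL/2})$ in $X_0$. Since $N$ vanishes to second order, it follows that
$$\tau_j^{-1}(\chi_jN(p))-N(Kf_j)=O(\ee^{-aL/2})\quad\text{in }X_a,$$
and likewise for its derivative with respect to $(f_1,\ldots,f_n)$.

System \eqref{many} is thus a small perturbation of $n$ uncoupled copies of \eqref{one}. By (F3) it has, for large $L$, a solution
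\begin{equation}
(f_j,g_j)=(f^{\theta_j},g^{\theta_j})+O(\ee^{-aL/2}) \label{close}
\end{equation}
which depends continuously on all $\theta_i$ and $L_i$. By \eqref{many} and (F1) the functions $f_j$ are bounded in $X_{2a}$, so the Cauchy--Schwarz inequality gives $\|f_j-f_\star\|_\sigma\leq C\|f_j-f_\star\|_a^{1/2}$.

\emph{Step 3: choice of the parameters.} Sum the first $j$ equations in \eqref{many} and integrate against $p'$. Using again that $K\partial_z$ is skew and $N=\nabla U$, we obtain
\begin{equation}
H_j:=\sum_{i\leq j}\int\langle\tau_ig_i,p'\rangle=\int\zeta_j'U(p)-\sum_{i\leq j<l}\int\langle\tau_i(Kf_i)',\tau_lf_l\rangle. \label{H}
\end{equation}
In particular $H_0=H_n=0$. For $0<j<n$ the first term on the right is $O(\ee^{-\sigma L_j})$, because $U(p)=O(|p|^3)$ and $p=O(\ee^{-aL_j/2})$ on the support of $\zeta_j'$. With $x=z_l-z_i$, formula \eqref{tail} gives
$$-\int\langle\tau_i(Kf_i)',\tau_lf_l\rangle=\im\big(2\ii k_0\ee^{\ii k_0x}\langle\RR\hat f_i(k_0),\hat f_l(-k_0)\rangle\big)+O(\ee^{-\sigma x}).$$
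Since $x\geq L_j+(l-i-1)L$, the pair $(i,l)=(j,j+1)$ dominates the sum, and
\begin{equation}
\ee^{\lambda L_j}H_j=|\Lambda|\sin(\omega L_j+\arg\Lambda)+(1+|\RR|)\,O(\theta_0^{1/2}+\ee^{-bL}),\qquad b=\min(\tfrac14a,\sigma-\lambda). \label{sine}
\end{equation}

Choose first $\theta_0$ small and then $L_0$ large. On the product of the $n$ balls $\{|\theta_j|\leq\theta_0\}$ and the $n-1$ intervals $\mathcal I_j$, consider the map with components $\Pi_1g_j$ and $\ee^{\lambda L_j}H_j$. By \eqref{close} and \eqref{sine} it is linearly homotopic, without zeros on the boundary, to the product map with components $\Pi_1g^{\theta_j}$ and $|\Lambda|\sin(\omega L_j+\arg\Lambda)$. The latter has nonzero degree, so the former has a zero.

At this zero $g_j\in\R g_\star$ and $\int\langle\tau_jg_j,p'\rangle=H_j-H_{j-1}=0$ for every $j$. Since $\int\langle\tau_jg_\star,p'\rangle$ is close to $1$, every $g_j$ vanishes.\qed

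\begin{remark}\label{uniform}
If the kernel is $\R f_\star'$, then $\Theta=\{0\}$, hypothesis (H4) is not needed, and we take $\theta_0=0$. The proof then shows that
$$\|f_j-f_\star\|_\sigma+|\omega L_j+\arg\Lambda-\ell_j\pi|=O(\ee^{-bL}).$$
This estimate and $L_0$ depend only on $t$, $a$, $b$ and on bounds for the following: the derivatives of $N$; the functions $f_\star$ and $g_\star$; the inverse of the linearisation of \eqref{one}; the symbol $K$ for $|\im k|\leq a$ and for $\im k=\sigma$; and the ratio $(1+|\RR|)/|\Lambda|$. They do not otherwise depend on $\omega$.
\end{remark}

Finally, \eqref{K} and the symmetry of $f_\star$ show that
\begin{equation}
\Lambda=\frac{2\ii k_0\Gamma^2}{\Delta'(k_0)},\qquad\Gamma=\langle e(-k_0),\hat f_\star(k_0)\rangle, \label{Gamma}
\end{equation}
so (H3) is the condition $\Gamma\neq0$.

\section{The solitary waves}\label{Waves}

\subsection{The long-wave limit}\label{Scaling}

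In regions I and II substitute $h\Sigma p(Z)$ for $p(z)$, where $Z=\varepsilon z$ and $\Sigma=\mathrm{diag}(1,\varepsilon,\varepsilon,\varepsilon)$. Equation \eqref{main} becomes $\Psi_\varepsilon(f):=f-\nabla U_\varepsilon(K_\varepsilon f)=0$, with
$$U_\varepsilon(p)=\frac{U(h\Sigma p)}{\mu h^2},\qquad K_\varepsilon(k)=\frac{e_\varepsilon(k)\otimes e_\varepsilon(-k)}{\Delta_\varepsilon(k)}+\frac\mu{\varepsilon^2}K_{\mathrm r}(\varepsilon k),$$
where $e_\varepsilon(k)=\Sigma^{-1}e(\varepsilon k)$ and $\Delta_\varepsilon(k)=\Delta(\varepsilon k)/\mu$. Define $\Psi_0$ in the same way from
$$U_0(u,v)=\int_0^uG+\tfrac83\rho\,uQ(v)|_{\beta=1/4},\qquad K_0(k)=\frac{e_0(k)\otimes e_0(-k)}{\Delta_0(k)},\qquad e_0(k)=(1,\ii k,0,0).$$
Here $\Delta_0=1+k^2$ and $\rho=0$ in region I, while $\Delta_0=1+2(1+\delta)k^2+k^4$ in region II. Through $K_0f=(u,u',0,0)$, the zeros of $\Psi_0$ correspond to the decaying solutions of
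\begin{equation}
\Delta_0(D)u=G(u)+\rho(2uu''+u'^2). \label{limit}
\end{equation}

\begin{lemma}\label{persist}
Suppose that $\Delta_0$ has no zeros with $|\im k|\leq a$. Then $\Psi_\varepsilon=\Psi_0+O(\varepsilon)$ in $C^1$ on bounded subsets of $X_a$. If $u$ is an even homoclinic solution of \eqref{limit} and the linearisation at $u$ has no nonzero even decaying solution, then $u$ generates a symmetric zero $f_\star$ of $\Psi_\varepsilon$ with $f_\star,f_\star'\in X_a$, and hence a solitary wave satisfying \eqref{profile}.
\end{lemma}
{\bf Proof.} The coefficient $h\varepsilon^2/\mu$ of $uQ(v)$ in $U_\varepsilon$ equals $(96/d)^{1/2}=\frac83\rho$ in case (C) of region II and is $O(\varepsilon)$ in the other three cases. Hence \eqref{U} shows that $U_\varepsilon=U_0+O(\varepsilon)$, with all derivatives, on bounded sets.

Let $k$ lie in a fixed horizontal strip, away from the zeros of $\Delta_0$, and fix a small number $k_1>0$. For $|\varepsilon k|\leq k_1$, formulae \eqref{F} and \eqref{K} give
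$$\Delta_\varepsilon=\Delta_0\big(1+O(|\varepsilon k|^2)\big),\qquad e_\varepsilon=e_0+O(\varepsilon|k|^2).$$
For $|\varepsilon k|\geq k_1$ we have $e_\varepsilon=O(|k|)$ and $|\Delta_\varepsilon|\geq|\varepsilon k|^2/(C\mu)$, because at the limiting parameter values $\Delta$ has no real zero other than $0$. Thus $K_\varepsilon$ is uniformly bounded, and $K_\varepsilon-K_0=O(\varepsilon)$ in region II. In region I the first row of $K_\varepsilon-K_0$ is $O(\varepsilon)$, which suffices because $U_0$ then depends only on $u$. The first assertion now follows from (F1) and (F2).

The operator $\dd\Psi_0-I$ is compact, since it multiplies scalar functions which have gained a derivative by decaying coefficients. So $\dd\Psi_0$ is invertible on the symmetric subspace and (F3) applies. Repeating the argument with $H^3$ in place of $H^2$ shows that $f_\star'\in X_a$.\qed

\medskip
The same estimates and Rouch\'e's theorem show that the zeros of $\Delta_\varepsilon$ in a fixed strip converge, with multiplicity, to those of $\Delta_0$. Also $f_\star$ is bounded in $X_{2a}$ by (F1), so it converges in $X_\sigma$ for each $\sigma<2a$. The first component $u_\star$ of $K_\varepsilon f_\star$ converges to $u$ in $H^3$, and hence in $C^2$.

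\begin{remark}\label{correction}
In \cite[\S5.2]{GN} the cubic case is scaled by $p_1=\mu^2P_1$, $q_2=\mu^3Q_2$, $p_2=\mu^4P_2$ (in the notation used there). The term $c_5p_1(q_2^2-2p_1p_2)$ is omitted from the scaled Hamiltonian, although it has the same order $\mu^8$ as the terms retained and $c_5=-\frac{144}5\sqrt6$. This accounts for the missing term in \eqref{Kaw}.

The omission matters. The values $m_1'(1)=\frac83$, $m_1''(1)=6$ satisfy the hypothesis in \cite{GN}, which predicts a positive limiting profile at $\delta=0$. The calculation above, with $h=\varepsilon^2$, gives the limiting equation
$$u''''-2u''+u=\tfrac83u^2-24u^3+36(2uu''+u'^2).$$
Its homoclinic solutions satisfy $\int\big(u''^2+2u'^2+108uu'^2+u^2(1-\frac83u+24u^2)\big)=0$, so none is positive.
\end{remark}

\subsection{Bifurcation at $C_4$}\label{C4}

{\bf Proof of Theorem \ref{T1}.} The stated functions solve $u-u''=G(u)$. The Wronskian of two decaying solutions of the linearised equation vanishes, so each is a multiple of the odd function $u'$. Lemma \ref{persist} therefore applies with $a=\frac34$.

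Take $\sigma=\frac98$. The only pole of $K_\varepsilon$ with $0<\im k\leq\sigma$ is simple and tends to $\ii$; by symmetry it has the form $\ii\lambda$. Formula \eqref{tail} gives
$$u_\star'(Z)=A_\varepsilon\ee^{-\lambda Z}+O(\ee^{-\sigma Z})$$
uniformly in $\varepsilon$, where $A_\varepsilon\to\lim_{Z\to\infty}\ee^Zu'(Z)\neq0$. Hence $u_\star'\neq0$ on some fixed interval $[Z_0,\infty)$. The same is true on $(0,Z_0]$, because $u_\star\to u$ in $C^2$, $u'\neq0$ there and $u''(0)\neq0$.\qed

\subsection{Bifurcation at $C_1$}

\begin{lemma}\label{ground}
Let $b\geq1$ and $m\in\{2,3\}$. The equation $u''''-2bu''+u=u^m$ has a positive even homoclinic solution with $u'<0$ on $(0,\infty)$ and $u''(0)<0$. Every decaying solution of its linearisation is a multiple of $u'$.
\end{lemma}
{\bf Proof.} The Green's function $\mathcal G$ of the left-hand side is a convolution of two functions of the form $C\ee^{-\lambda|Z|}$, so it is positive, even and decreasing in $|Z|$. We maximise $\int g\,(\mathcal G*g)$ over the unit ball of $L^{1+1/m}(\R)$. By Riesz's rearrangement inequality this integral does not decrease when $g$ is replaced by the symmetric decreasing rearrangement of $|g|$. A rearranged maximising sequence satisfies $g\leq|2Z|^{-m/(m+1)}$, so its tails are uniformly small in $L^2$. Since convolution with $\mathcal G$ is locally compact, a weak limit $g$ is a maximiser. Then $\mathcal G*g$ is proportional to $g^{1/m}$, and a multiple $u$ of it solves $u=\mathcal G*u^m$.

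Put $q=bu-u''$, so that $bq-q''=(b^2-1)u+u^m$. The kernel of $(b-\partial_Z^2)^{-1}$ is a multiple of $\ee^{-\sqrt b|Z|}$. Convolving it with a positive, even, decaying function which decreases in $|Z|$ gives a function with negative derivative on $(0,\infty)$ and negative second derivative at $0$. This applies first to $q$ and then to $u$.

The linearised equation is the system
$$v_1''=bv_1+v_2,\qquad v_2''=bv_2+(b^2-1+mu^{m-1})v_1,$$
one of whose solutions is $(u',-q')$. Its coefficients are positive, so a nonzero solution cannot decay if its four initial values at $Z=0$ are all nonnegative or all nonpositive. For an odd decaying solution, subtracting a multiple of $(u',-q')$ makes three of these values vanish, so the difference is zero. For an even decaying solution the constant Wronskian $v_1q''-v_1'q'-v_2u''+v_2'u'$ vanishes. Thus $v_1(0)q''(0)=v_2(0)u''(0)$, so $v_1(0)$ and $v_2(0)$ have the same sign and the solution is zero.\qed

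\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} \emph{Primary waves.} By Lemma \ref{ground} and (F3), the solution $u_0$ (and $-u_0$ in case (C)) persists as a nondegenerate even solution of \eqref{Kaw} for small $\delta$, $\kappa$, $\rho$. Lemma \ref{persist} with $a=\frac34$ gives part (i).

For fixed $\delta>0$ the zeros of $\Delta_0$ are $\pm\ii\lambda$ and $\pm\ii/\lambda$ with $\lambda<1$, and we argue in the same way with $b=1+\delta$ and $a=\frac34\lambda$. Monotonicity follows as in Section \ref{C4}, with $\sigma$ slightly larger than $\lambda$, because the limiting tail coefficient is a nonzero multiple of $\int\ee^{\lambda Z}u^m$.

\emph{Multipulse waves.} Let $\delta<0$, $a=\frac34$ and $\sigma=\frac98$. We treat the wave near $u_0$, the other being similar. The symbol $o(\cdot)$ refers to the limit $\delta_0\to0$, with $\varepsilon$ small in terms of $\delta$.

The zeros of $\Delta_0$ are $\pm(-\frac12\delta)^{1/2}\pm\ii(1+\frac12\delta)^{1/2}$, so (H1) holds with $\omega=o(1)$, $\lambda=1+o(1)$ and
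$$\Delta_\varepsilon'(k_0)=8\ii\omega\lambda k_0(1+o(\omega)).$$
The operator $\dd\Psi_\varepsilon[f_\star]$ is close in norm to its value at $\varepsilon=\delta=\kappa=\rho=0$. By Lemma \ref{ground}, (H2) therefore holds with kernel $\R f_\star'$, and the linearisation of \eqref{one} has a uniformly bounded inverse for a fixed choice of $Y$.

In \eqref{Gamma} we have $\Gamma=\int\ee^Zu_0^m+o(1)$. Moreover $\varphi:=\arg\Gamma=O(\omega)$, since the expression defining $\Gamma$ is real when $k_0$ is replaced by $\ii\lambda$. Thus
$$\Lambda=\frac{\Gamma^2}{4\omega\lambda}(1+o(\omega)),\qquad\frac{1+|\RR|}{|\Lambda|}=O(1).$$
By Remark \ref{uniform}, $L_0$ is independent of $\delta$. But $\mathcal I_j\subset[\omega^{-1},\infty)$ whenever $\ell_j\geq1$. For small $\delta_0$, Theorem \ref{glue} therefore supplies a wave for all positive integers $\ell_j$.

\emph{Oscillations.} Let $u$ now denote the scaled profile of this wave. In each tail the residue in \eqref{tail} is dominated by the outermost pulse and so is nonzero; hence $u$ oscillates infinitely often. With $C_\star=|\Gamma|/(4\lambda)$, the same formula gives
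$$u_\star'(Z)=-C_\star\omega^{-1}\ee^{-\lambda Z}\big(\sin(\omega Z+\varphi)+o(\omega)\big)+O(\ee^{-\sigma Z}).$$
Remark \ref{uniform} yields $\|f_j-f_\star\|_\sigma=o(\omega)$ and $\omega L_j+2\varphi=\ell_j\pi+o(\omega)$. Measure $t$ from the midpoint of the $j$th gap and let $x=\frac12L_j-|t|$. Adding the tails of the pulses, we find that
$$\frac{\pm\ee^{\lambda L_j/2}u'}{2C_\star\cosh\lambda t}=\mathcal S(t)+o(1)+O(\ee^{-(\sigma-\lambda)x}),\qquad
\mathcal S(t)=\begin{cases}\omega^{-1}\sin\omega t,&\ell_j\text{ even},\\ \omega^{-1}\tanh\lambda t\cos\omega t,&\ell_j\text{ odd},\end{cases}$$
and this estimate may be differentiated once.

The quantity $|\mathcal S|+|\mathcal S'|$ is bounded away from zero, and $|\mathcal S|\geq1$ at $x=x_0$ if $x_0$ is a large fixed number. For $x\geq x_0$ the zeros of $u'$ therefore correspond to those of $\mathcal S$ in $|\omega t|<\frac12\ell_j\pi$, of which there are $2\lfloor(\ell_j-1)/2\rfloor+1$. Within distance $x_0$ of a pulse centre $u$ is $C^2$-close to a translate of $u_0$, and has only its principal extremum.

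With the same normalisation and error, $u$ itself equals $(\lambda^2+\omega^2)^{-1}$ times
$$\lambda\omega^{-1}\tanh\lambda t\sin\omega t-\cos\omega t\quad(\ell_j\text{ even}),\qquad\lambda\omega^{-1}\cos\omega t+\tanh\lambda t\sin\omega t\quad(\ell_j\text{ odd}).$$
Hence its minima are negative and its maxima positive, except that the reverse holds at the central extremum when $\ell_j$ is odd. This gives $2\lfloor\ell_j/2\rfloor$ zeros.\qed

\subsection{Bifurcation at $C_2$}

{\bf Proof of Theorem \ref{T3}(i).} We return to the unscaled variables. Let $\chi$ be the indicator function of $\{|k-s|<\frac14s\}$. The symbol
$$K^\flat(k)=K(k)-\big(\chi(k)+\chi(-k)\big)\frac{e(k)\otimes e(-k)}{\Delta(k)}$$
is bounded on $\R$, uniformly in $\varepsilon$. Write $MA=\varepsilon A(\varepsilon z)\ee^{\ii sz}$ and $p_1=2\re\big((\chi e)(D)MA\big)$. The equation $p=KN(p)$ is equivalent to $p=p_1+p_2$ with
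\begin{equation}
p_2=K^\flat N(p),\qquad MA=\frac\chi\Delta(D)\langle e(-D),N(p)\rangle. \label{split}
\end{equation}

Let $A$ lie in a bounded subset of $H^1(\R;\mathbb C)$; the estimates below also hold for derivatives with respect to $A$. The function $p_1$ and its $z$-derivatives are $O(\varepsilon)$ in $L^\infty$ and $O(\varepsilon^{1/2})$ in $L^2$. Write $N(p)=N_2(p,p)+N_3(p,p,p)+O(|p|^4)$ with symmetric multilinear $N_j$. The first equation in \eqref{split} is a contraction for $p_2$ in a small ball of $H^2$ (or $H^3$). Its solution is $p_2=K^\flat N_2(p_1,p_1)+O(\varepsilon^{5/2})=O(\varepsilon^{3/2})$, so that
$$N(p)=N_2(p_1,p_1)+2N_2(p_1,K^\flat N_2(p_1,p_1))+N_3(p_1,p_1,p_1)+O(\varepsilon^3).$$

The operator $\chi(D)$ annihilates the quadratic term, and all cubic terms except those with carrier $\ee^{\ii sz}$. In these we replace each multiplier by its value at the relevant carrier frequency. This costs a factor $O(\varepsilon)$, since a bounded symbol $\mathsf m$ which is Lipschitz at $k$ satisfies $\mathsf m(k+\varepsilon D)-\mathsf m(k)=O(\varepsilon)$ from $H^1$ to $L^2$. Because $\|MA\|_{L^2}=\varepsilon^{1/2}\|A\|_{L^2}$, the second equation in \eqref{split} becomes
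$$A=\frac{\mu\chi}\Delta(s+\varepsilon D)\left(\frac{2d_s}{\Delta''(s)}|A|^2A+O(\varepsilon^{1/2})\right),$$
with remainder in $L^2$. Here, with $e=e(s)$ and $\mu=0$,
\begin{equation}
d_s=\big\langle\bar e,\,3N_3(e,e,\bar e)+2N_2(\bar e,K(2s)N_2(e,e))+4N_2(e,K(0)N_2(e,\bar e))\big\rangle. \label{dsdef}
\end{equation}

Where $\chi(s+\varepsilon k)=1$, the function $\Delta(s+\varepsilon k)/\mu$ is comparable to $1+k^2$ and differs from it by $O(\varepsilon|k|^3)$. The multiplier in front is therefore $(1-\partial_Z^2)^{-1}+O(\varepsilon)$ as an operator from $L^2$ to $H^1$. Our equation is thus an $O(\varepsilon^{1/2})$ perturbation, in $C^1$, of
$$A=2A_0^{-2}(1-\partial_Z^2)^{-1}(|A|^2A),\qquad A_0=(\Delta''(s)/d_s)^{1/2},$$
which has the solutions $\pm A_0\sech Z$.

Symmetry of $p$ means that $\re A$ is even and $\im A$ is odd. The linearised equations for these two parts are $v-v''=6v\sech^2Z$ and $v-v''=2v\sech^2Z$. Their decaying solutions are the multiples of $(\sech Z)'$ and $\sech Z$ respectively, which have the wrong parity. The linearisation is a compact perturbation of the identity, so (F3) applies on the symmetric subspace.\qed

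\medskip
\noindent{\bf Proof of Theorem \ref{T3}(ii).} Let $p_\star=Kf_\star\in H^3$ be either of these waves, and note that $\|p_\star\|_0=O(\varepsilon^{1/2})$. We check the hypotheses of Theorem \ref{glue}.

Fix $\sigma_0\in(0,1)$ so that $\pm s$ are the only zeros of $\Delta|_{\mu=0}$ with $|\im k|\leq\sigma_0$. For small $\varepsilon$ they split into four simple zeros $\pm\omega\pm\ii\lambda$ with $\omega\to s$ and $\lambda\sim\varepsilon$, and $K$ is uniformly bounded on the lines $\im k=\pm\sigma_0$. Thus (H1) holds with $a=\frac34\lambda$.

Each of $p_\star$ and $p_\star'$ solves an equation $q=K(Bq)$ with an operator-valued coefficient $B\in H^2$. Write $B=B_1+B_2$, where $B_1$ has compact support and $B_2$ is so small that $KB_2$ is a contraction on both $X_0$ and $X_a$. Then $q=(I-KB_2)^{-1}KB_1q\in X_a$. Hence $f_\star,f_\star'\in X_a$, which also proves the exponential decay asserted in part (i).

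Let $\tilde K$ be given by \eqref{K} with $\Delta+1$ in place of $\Delta$. It is bounded on $X_a$ uniformly in $\varepsilon$, so $\dd N[p_\star]\tilde K$ has norm $O(\varepsilon^{1/2})$. The symbol $K-\tilde K$ has rank one and is $O(|k|^{-2})$ at infinity, and $\dd N[p_\star]\in H^2$, so $\dd N[p_\star](K-\tilde K)$ is a Hilbert--Schmidt operator. Thus $\dd\Psi[f_\star]$ is Fredholm with index zero, both on $X_a$ and on its symmetric subspace. It is injective on the latter, because (F3) gave a nondegenerate solution of \eqref{split}. This proves (H2).

Suppose that $\Gamma=0$. By symmetry and reality the residues of $K\hat f_\star$ at all four poles then vanish. By (F1) and \eqref{tail}, $p_\star\in X_b$ with $b\geq a$ implies that $p_\star\in X_{\min(2b,\sigma_0)}$. After finitely many steps $p_\star\in X_{\sigma_0}$, and
$$\|p_\star\|_{\sigma_0}\leq C\|N(p_\star)\|_{\sigma_0}\leq C\varepsilon^{1/2}\|p_\star\|_{\sigma_0}$$
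with $C$ independent of $\varepsilon$. This is impossible for small $\varepsilon$, so (H3) holds.

If (H4) holds, Theorem \ref{glue} gives the multipulse waves. If it fails, $f_\star$ is a limit of zeros of $\Psi$ which are not its translates. These belong to infinitely many translation classes, because each class is closed in $X_a$.\qed

\section*{Appendix: Calculation of the coefficient $d_s$}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Formula \eqref{dsdef} says that the formal $2\pi/s$-periodic solution of the Euler--Lagrange equations with $\eta=2A\cos sz+O(A^2)$ has $\mu=d_sA^2+O(A^4)$. We may therefore compute $d_s$ from the mean of $\LL$ in any convenient variables. Put $\xi=\frac12(R^2-1)$, $t=\frac12r^2$ and $\psi=t-\Phi$. Then
$$\LL=\beta\big((1+2\xi+\xi_z^2)^{1/2}-1-\xi\big)-\alpha T-\frac12\int_0^{\frac12+\xi}\Big(\Phi_t^2+\frac{\Phi_z^2}{2t}\Big)\dd t,$$
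where $2t\Phi_{tt}+\Phi_{zz}=0$, with $\Phi=0$ on the axis and $\Phi=\xi$ on the surface.

The integral has the same mean as $\xi\,\mathcal D\xi$, where $\mathcal D$ maps the surface value of $\Phi$ to that of $\Phi_t-\xi_z\Phi_z/(2t)$. Following Craig \& Sulem \cite{CS}, we expand $\mathcal D$ by applying it to the solutions $Y(t)\ee^{\ii kz}$, for which $(Y,Y',Y'',Y''')=(1,F,k^2,k^2(F-2))$ at $t=\frac12$. With $F=F(D)$ the result is
$$\mathcal D=F+(D\xi D-F\xi F)+\big(F\xi F\xi F-\tfrac12D^2\xi^2F-\tfrac12F\xi^2D^2-D\xi^2D\big)+\cdots.$$
Writing $M_1=\alpha m_1'(1)$ and $M_2=\alpha m_1''(1)$, we find that the cubic and quartic parts of the mean of $\LL$ are the means of
\begin{gather*}
-\tfrac16(3\gamma+M_1)\xi^3-\tfrac12(\beta+1)\xi\xi_z^2+\tfrac12\xi(F\xi)^2,\\
\tfrac1{24}(15\gamma+9M_1+M_2)\xi^4+(\tfrac34\beta+\tfrac12)\xi^2\xi_z^2-\tfrac18\beta\xi_z^4-\tfrac12\xi^2\xi_{zz}F\xi-\tfrac12(\xi F\xi)F(\xi F\xi).
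\end{gather*}

For $\xi=2A\cos sz+\xi_0+2\xi_2\cos2sz$ with $\xi_0,\xi_2=O(A^2)$ the mean is, to fourth order,
$$\mu A^2+\tfrac12\Delta(0)\xi_0^2+\Delta(2s)\xi_2^2+(b_0\xi_0+b_2\xi_2)A^2+b_4A^4,$$
where $F_j=F(js)$ and
\begin{align*}
b_0&=F_1^2+4F_1-(\beta+1)s^2-3\gamma-M_1,\\
b_2&=F_1^2+2F_1F_2-3(\beta+1)s^2-3\gamma-M_1,\\
b_4&=\tfrac14(15\gamma+9M_1+M_2)+(\tfrac32\beta+1)s^2-\tfrac34\beta s^4+3s^2F_1-(4+F_2)F_1^2.
\end{align*}
Making this expression stationary in $\xi_0$, $\xi_2$ and $A$ gives
\begin{equation}
d_s=\frac{b_0^2}{\Delta(0)}+\frac{b_2^2}{2\Delta(2s)}-2b_4, \label{ds}
\end{equation}
evaluated at $\mu=0$.

On $C_2$ one has $F_1=\gamma+\beta s^2$ and $F_1^2=2\gamma+s^2$. With these identities, the three lines inside the large bracket in the formula for $d_4$ in \cite[\S5.3]{GN} become
$$\frac{b_2^2}{2\Delta(2s)}+\frac{b_2}2,\qquad\frac{b_0^2}{\Delta(0)}+b_0,\qquad-2b_4-b_0-\frac{b_2}2.$$
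Their sum is $d_s$, so the hypotheses $d_s>0$ and $d_4>0$ coincide.

\end{document}
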